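\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\al}{\alpha}
\newcommand{\g}{\mathfrak g}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\Homeo}{\operatorname{Homeo}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Cocycle rigidity beyond TNS and bunching]{Diffeomorphism cocycles over higher rank Anosov actions: rigidity beyond TNS and bunching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study cocycles with values in diffeomorphism groups over Anosov $\ZZ^k$ actions on infranilmanifolds without rank-one factors. If a smooth cocycle is trivial at a fixed point and its skew product has one partially hyperbolic element, then it is a smooth coboundary over a torus bundle on a finite cover. The torus is trivial unless two Lyapunov exponents add up to zero, and an example shows that it can be nontrivial. Over totally non-symplectic actions we reduce bunched cocycles to constants without any resonance condition. Over irreducible toral actions, triviality at a fixed point suffices with no bunching at all, for cocycles of circle diffeomorphisms, area preserving surface diffeomorphisms, or matrices.
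\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Over a single Anosov diffeomorphism, a cocycle is a coboundary when its obstructions at all periodic orbits vanish. This theorem of Liv\v{s}ic was extended to matrices by Kalinin \cite{Kal}, and to diffeomorphism groups by Kocsard and Potrie \cite{KP} and by Avila, Kocsard and Liu \cite{AKL}. Recent results comparing two diffeomorphism cocycles still rely on bunching \cite{Sad}.

In higher rank almost all of these obstructions disappear. Katok and Spatzier \cite{KS} proved this for real valued cocycles. For totally non-symplectic (TNS) actions, Katok, Ni\c{t}ic\u{a} and T\"or\"ok \cite{KNT} treated small non-abelian cocycles, and Ni\c{t}ic\u{a} and T\"or\"ok \cite{NT} treated compact groups. The strongest result we know for $\Diff(N)$ is due to Damjanovi\'c and Xu \cite{DX}. They assume that the action is TNS and resonance free, and that the cocycle is center-bunched in every Weyl chamber. They prove that the cocycle reduces to a constant on the universal cover, and that it is a coboundary on a finite cover if it is fixed point trivial.

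In this paper we remove the resonance condition from both statements. In the second statement we also remove TNS, and for cocycles trivial at a fixed point we replace center-bunching by partial hyperbolicity of a single element. Without TNS a new obstruction appears. We identify it as a principal torus bundle, and show that it is the only one. Finally, for three classes of cocycles over toral actions, we show that the behavior at one periodic point implies every bunching condition.

Our approach is to study the group generated by the holonomies along coarse Lyapunov foliations. Such holonomies were used in \cite{KNT,DK}, and the idea of recognizing the resulting group as a central extension comes from \cite{DK,V,VW}. Here we use the trivial fiber, together with density of leaves, to show that the group is nilpotent before knowing that it acts smoothly. Smoothness then follows from vanishing of fiber exponents, as in \cite{Kal,KP,AKL}. To dispense with bunching we average along a Lyapunov foliation, an idea of Brown, Fisher and Hurtado \cite{BFH}. We then join typical orbit segments by Katok's shadowing method \cite{Kat}, over a base orbit lying on a leaf through the periodic point. This last step was suggested by the avalanche principle \cite{GS}.

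\section{Setting and statements}

\subsection{Anosov actions on infranilmanifolds}
Let $G$ be a simply connected nilpotent Lie group with Lie algebra $\g$. A map $\gamma:G\to G$ is \emph{affine} if $\gamma(gx)=A_\gamma(g)\gamma(x)$ for an automorphism $A_\gamma$, its linear part. Let $M=G/\Pi$ be a compact infranilmanifold. The deck transformations with trivial linear part have finite index in $\Pi$, and are the right translations by a lattice $\Lambda$. We identify them with $\Lambda$. We write $\bar x\in M$ for the image of $x\in G$, and fix a right-invariant and $\Pi$-invariant metric on $G$.

Throughout, $\al$ is an affine $\ZZ^k$ action on $M$ with an Anosov element. It need not lift to $G$. We therefore use the group $\Gamma$ of all lifts of the maps $\al(a)$, each labeled by its $a$, so that $\Gamma/\Pi=\ZZ^k$. A point is \emph{periodic} if its $\al$-orbit is finite.

We say that $\al$ has \emph{no rank-one factor} if no finite index subgroup of $\Gamma$ acts, by linear parts, through a cyclic group on a nontrivial quotient torus of $G/\Lambda$. By \cite{RW}, a smooth Anosov action on $M$ whose linearization has this property is smoothly conjugate to it. Our results therefore apply to such actions. These include all actions considered in \cite{DX}; see Sections 3 and 5.3 there.

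\subsection{Lyapunov exponents}
The group of linear parts of $\Gamma$ has a central subgroup of finite index. It gives an invariant splitting $\g=\bigoplus\g_\lambda$, indexed by nonzero functionals $\lambda$ on $\RR^k$, the \emph{Lyapunov exponents}. If $\gamma$ lifts $\al(a)$, the eigenvalues of $A_\gamma$ on $\g_\lambda$ have modulus $e^{\lambda(a)}$. Also $[\g_\lambda,\g_{\lambda'}]\subset\g_{\lambda+\lambda'}$.

A \emph{coarse exponent} $\chi$ is an exponent up to positive multiples. The sum $\g^\chi$ of the corresponding spaces is a subalgebra. It defines a subgroup $G^\chi$ and a distribution $E^\chi$ on $M$. We let $G^{-\chi}$ be trivial if $-\chi$ is not a coarse exponent. The action is \emph{TNS} if this is the case for every $\chi$. The components of $\RR^k\setminus\bigcup\ker\chi$ are the \emph{Weyl chambers}, and their elements are \emph{regular}. For regular $a$, let $G^s_a$ be generated by the $G^\chi$ with $\chi(a)<0$, and let $G^u_a=G^s_{-a}$.

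\subsection{Cocycles}
Let $N$ be a closed connected manifold and $1<s\le\infty$. A $C^s$ \emph{cocycle} is a map $\beta:\ZZ^k\times M\to\Diff^s(N)$ such that
\[
\tilde\al(a)(x,y)=(\al(a)x,\beta(a,x)y)
\]
is a $C^s$ action on $M\times N$. If $\gamma\in\Gamma$ lies over $a$, we put $\beta(\gamma,x)=\beta(a,\bar x)$. A map $h$ into $\Diff(N)$ is $C^t$ if $(x,y)\mapsto h(x)y$ is. It is $C^{s-}$ if it is $C^t$ for all $t<s$. As in \cite{DX}, $\beta$ is \emph{fixed point trivial} if each $a$ in some generating set of $\ZZ^k$ has a fixed point $x_a$ with $\beta(a,x_a)=\id$.

A \emph{toral extension} of $\al$ consists of a lift $\al^*$ of $\al$ to a finite cover $M^*$, a principal bundle $P\to M^*$ whose group $K$ is a torus, and a lift $\hat\al$ of $\al^*$ to $P$. We require that $P$ is an infranilmanifold and that $\hat\al$ is affine and commutes with $K$. We say that $\beta$ is a $C^t$ \emph{coboundary over the extension} if there are a faithful $C^t$ action $\rho$ of $K$ on $N$ and a $C^t$ map $h:P\to\Diff^t(N)$ with
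\begin{equation}\label{cob}
\beta(a,\bar\xi)=h(\hat\al(a)\xi)\,h(\xi)^{-1},\qquad h(\kappa\xi)=h(\xi)\rho(\kappa).
\end{equation}
Here $\xi\in P$, $\bar\xi$ is its image in $M$, and $\kappa\in K$. The skew product over $M^*$ is then conjugate to the action on $P\times_KN$. When $K$ is trivial, $\beta$ is an ordinary coboundary on $M^*$.

\subsection{Bunching conditions}
For $f\in\Diff^1(N)$, let $\|Df\|\ge1$ be the supremum of the norm of its derivative. We call $\beta$ \emph{weakly $r$-bunched} if for each coarse exponent $\chi$ there is $a\in\ZZ^k$ with
\begin{equation}\label{bunch}
\|D\al(a)|_{E^\chi}\|\cdot\sup_{x}\|D\beta(a,x)^{-1}\|\,\|D\beta(a,x)\|^r<1.
\end{equation}
We call $\beta$ \emph{$0$-bunched at a periodic point $p$} if each Weyl chamber contains an $a$ fixing $p$ with
\begin{equation}\label{bunchp}
\|D\al(a)|_{E^s_a}\|\cdot\|D\beta(a,p)^{-1}\|<1.
\end{equation}
The $r$-bunching condition of \cite{DX} implies both conditions. We say that $\beta$ is \emph{subexponential at $p$} if $\log\|D\beta(na,p)\|=o(n)$ for every $a$ fixing $p$. It is \emph{uniformly subexponential} if $\sup_x\log\|D\beta(na,x)\|=o(n)$ for every $a$. Then \eqref{bunch}, for every $r$, and \eqref{bunchp} hold.

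\subsection{Statements of the main results}

\begin{maintheorem}\label{thm1}
Suppose that $\al$ has no rank-one factor and fixes a point $x_0$. Let $\beta$ be a $C^\infty$ cocycle with $\beta(\cdot,x_0)=\id$, such that one map $\tilde\al(a)$ is partially hyperbolic with center bundle $TN$. Then $\beta$ is a $C^\infty$ coboundary over a toral extension of $\al$. If no two Lyapunov exponents add up to zero, it is a $C^\infty$ coboundary on a finite cover of $M$.
\end{maintheorem}

The next theorem has no bunching hypothesis. Its assumption on $\al$ holds if $\al$ has two non-proportional exponents and an element with irreducible characteristic polynomial.

\begin{maintheorem}\label{thm2}
Let $M=\TT^d$, and suppose that the foliations of two non-proportional coarse exponents have dense leaves. Let $\beta$ be a $C^s$ cocycle, $s>1$, with values in one of the following groups:
\begin{enumerate}
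\item[(a)] the diffeomorphisms of the circle;
\item[(b)] the area preserving diffeomorphisms of a closed surface;
\item[(c)] $\mathrm{PGL}(m,\RR)$, acting on $\RR P^{m-1}$.
\end{enumerate}
If $\beta$ is subexponential at one periodic point, then it is uniformly subexponential. In particular, if $\beta$ is trivial at a fixed point of $\al$, the conclusions of Theorem \ref{thm3}(2) hold.
\end{maintheorem}

The rigidity in both theorems comes from the following general result.

\begin{maintheorem}\label{thm3}
Suppose that $\al$ has no rank-one factor. Let $\beta$ be a $C^s$ cocycle, $s>1$, which is weakly $0$-bunched, and $0$-bunched at one periodic point.
\begin{enumerate}
\item If $\al$ is TNS, there are a homomorphism $\rho:\Gamma\to\Homeo(N)$ and a continuous map $h:G\to\Homeo(N)$ with
\[
\beta(\gamma,x)=h(\gamma x)\rho(\gamma)h(x)^{-1}\qquad(\gamma\in\Gamma,\ x\in G).
\]
If $\beta$ is weakly $r$-bunched and $1\le r<s-1$, then $h$ is $C^r$, and $h$ and $\rho$ take values in $\Diff^r(N)$.
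\item If $\beta$ is fixed point trivial, then it is a $C^{s-}$ coboundary over a toral extension with the following properties.
\begin{enumerate}
\item The degree of $M^*\to M$ is bounded in terms of $\al$ alone.
\item $\dim K\le\dim H^2(M^*;\RR)^{\al^*}$, and $K$ is trivial if no two Lyapunov exponents add up to zero.
\item $K$ is trivial if and only if $\beta$ is a continuous coboundary on some finite cover.
\end{enumerate}
\end{enumerate}
\end{maintheorem}

\begin{remark}
When $\al$ lifts to $G$, part (1) says in particular that the lifted cocycle is cohomologous to a constant. The resonance condition of \cite{DX} fails whenever $[\g_\lambda,\g_{\lambda'}]\ne0$ for non-proportional $\lambda,\lambda'$, so removing it matters on nilmanifolds. In part (2), \cite{DX} requires $s>2$, $s\notin\ZZ$, and obtains regularity $C^{[s]-}$.
\end{remark}

\begin{remark}
The torus $K$ cannot be omitted, even for isometric cocycles (Proposition \ref{example}). So the finite cover statement of \cite{DX} is false without TNS.
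\end{remark}

\begin{remark}
The maps $h$ are built from limits of products of values of $\beta$. They therefore take values in any closed subgroup of $\Homeo(N)$ that contains these values. Thus Theorem \ref{thm2}(c) covers $\mathrm{GL}(m-1,\RR)$ valued cocycles.
\end{remark}

\begin{remark}
We do not prove Theorem \ref{thm2} for arbitrary $N$. Our argument does not handle measures with both zero and nonzero fiber exponents.
\end{remark}

Outline of the paper. Section \ref{prelim} collects the tools. Section \ref{hol} determines the group generated by the holonomies. Section \ref{proofs} proves Theorems \ref{thm3} and \ref{thm1} and gives the example. Section \ref{nobunch} proves Theorem \ref{thm2}.

\section{Preliminaries}\label{prelim}

\subsection{Dense subgroups}
For regular $a$, the orbits of $G^s_a$ in $G/\Lambda$ are stable leaves of an affine Anosov map, so they are dense.

\begin{lemma}\label{dense}
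If $\al$ has no rank-one factor, then for every $\chi$ the group $L$ generated by the $G^\eta$ with $\eta\notin\RR\chi$ acts minimally on $G/\Lambda$.
\end{lemma}

\begin{proof}
A nilflow is minimal if it is minimal on $T=G/[G,G]\Lambda$ \cite{AGH}. Applying this to a generic one-parameter subgroup of $L$, it suffices to show that the image of $L$ is dense in $T$. Otherwise its closure is a proper invariant subtorus $T'$, and all exponents on $T/T'$ are multiples of $\chi$. A finite index subgroup of $\Gamma$ has commuting linear parts. It acts on a rationally irreducible quotient of $T/T'$ by units of a number field. The logarithmic embedding of these units has finite kernel and discrete image, and the image lies on a line. So the units form a virtually cyclic group, a contradiction.
\end{proof}

We fix a basis $w_1,\dots,w_d$ of $\g$ that refines the lower central series, with each $w_i$ in some $\g^\chi$ and with initial segments spanning ideals. The map $(t_i)\mapsto\exp(t_1w_1)\cdots\exp(t_dw_d)$ gives coordinates on $G$. In them multiplication is polynomial and each $G^\chi$ is a coordinate subspace.

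\subsection{Regularity}
We use Journ\'e's lemma \cite{J}: for $t\notin\ZZ$, a map that is uniformly $C^t$ along two transverse smooth foliations is $C^t$, with uniform bounds.

\begin{lemma}\label{norms}
Let $f$ range over a family of diffeomorphisms of $N$ that is bounded in $C^s$ together with its inverses. Let $\epsilon>0$ and $1\le t<\infty$. There are equivalent norms on $C^t$ functions $\varphi$ and $C^t$ vector fields $Z$ such that
\begin{align*}
\|\varphi\circ f\|&\le(1+\epsilon)\|Df\|^t\|\varphi\|&&\text{if }t\le s,\\
\|f^*Z\|&\le(1+\epsilon)\|Df^{-1}\|\,\|Df\|^t\|Z\|&&\text{if }t\le s-1.
\end{align*}
\end{lemma}

\begin{proof}
Add the seminorms of orders $j\in\{0,1,\dots,[t],t\}$ with weights $\eta^j$. By the chain rule, the seminorm of order $j$ is multiplied by at most $\|Df\|^j$, respectively $\|Df^{-1}\|\|Df\|^j$, up to a bounded combination of seminorms of lower order. These are absorbed when $\eta$ is small.
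\end{proof}

The \emph{fiber exponents} of an ergodic measure for $\tilde\al(a)$ are its Lyapunov exponents along $TN$. By \cite{Sch},
\begin{equation}\label{sigma}
\sigma(a):=\lim_{n\to\infty}\frac1n\sup_x\log\|D\beta(na,x)\|
\end{equation}
is the maximum of the top fiber exponent over all ergodic measures of $\tilde\al(a)$.

\subsection{Polynomial maps}
A map between groups is \emph{polynomial} if all its iterated differences of some fixed order are trivial. Polynomial maps into a nilpotent group form a group under pointwise multiplication \cite{L}.

\begin{lemma}\label{poly}
Let $K$ be a Hausdorff abelian topological group, written additively, and let $c:\RR^n\to K$ be a continuous polynomial map with $c(0)=0$. Then $c=\psi\circ\tilde c$ for a real polynomial map $\tilde c:\RR^n\to\RR^\ell$ and a continuous homomorphism $\psi:\RR^\ell\to K$.
\end{lemma}

\begin{proof}
Use induction on the degree $j$. The $j$-th difference of $c$ is a continuous, symmetric, multi-additive map $B(v_1,\dots,v_j)$. A rational scalar can be moved from one argument of $B$ to another, and by continuity so can a real scalar. Hence $B=\psi_j(v_1\otimes\dots\otimes v_j)$ for a continuous homomorphism $\psi_j:(\RR^n)^{\otimes j}\to K$. The map $v\mapsto\psi_j(v^{\otimes j}/j!)$ also has $j$-th difference $B$. Subtracting it lowers the degree.
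\end{proof}

\section{Holonomies of the extension}\label{hol}

In this section $\beta$ satisfies the standing assumptions of Theorem \ref{thm3}. The group $\Gamma$ acts on $G\times N$ by $\gamma(x,y)=(\gamma x,\beta(\gamma,x)y)$.

\subsection{Existence of holonomies}

\begin{lemma}\label{holonomy}
For each $\chi$ there is a unique continuous action $\hat g(x,y)=(gx,H_{x,gx}y)$ of $G^\chi$ on $G\times N$ such that
\begin{enumerate}
\item $\gamma\hat g\gamma^{-1}=\widehat{A_\gamma g}$ for all $\gamma\in\Gamma$;
\item $d(H_{x,\exp(w)x}\,y,y)\le C\|w\|$ for all $w\in\g^\chi$.
\end{enumerate}
The maps $w\mapsto H_{x,\exp(w)x}\,y$ are uniformly $C^s$ on $\|w\|\le1$.
\end{lemma}

\begin{proof}
Take $a$ satisfying \eqref{bunch} with $r=0$, and a lift $\gamma$ of $\al(a)$. Put $\theta=\|A_\gamma|_{\g^\chi}\|$ and $\ell=\sup_x\|D\beta(a,x)^{-1}\|$, so that $\theta\ell<1$. For $x'=\exp(w)x$ let
\begin{equation}\label{Hn}
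H^n_{x,x'}=\beta(\gamma^n,x')^{-1}\beta(\gamma^n,x).
\end{equation}
Since $d(\gamma^nx,\gamma^nx')\le\theta^n\|w\|$, we have $d_{C^0}(H^{n+1},H^n)\le C(\theta\ell)^n\|w\|$. The limit $H$ therefore exists, defines a continuous action, and satisfies (2). It satisfies (1) for every lift of $\al(a)$, because \eqref{Hn} does not depend on the lift.

Suppose that $H'$ satisfies (2), and satisfies (1) for $\gamma$. Then
\[
H'_{x,x'}=\beta(\gamma^n,x')^{-1}H'_{\gamma^nx,\gamma^nx'}\,\beta(\gamma^n,x)
\]
is within $C'(\theta\ell)^n\|w\|$ of $H^n_{x,x'}$, so $H'=H$. For $\delta\in\Gamma$, this applies to $H'_{x,x'}=\beta(\delta,x')^{-1}H_{\delta x,\delta x'}\beta(\delta,x)$, since $\delta\gamma\delta^{-1}$ also lifts $\al(a)$. This proves (1) and uniqueness. In particular $H$ does not depend on $a$.

Finally, the graph of $w\mapsto H_{x,\exp(w)x}\,y$ is the strong stable manifold through $(0,y)$ of the sequence of $C^s$ maps
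\[
(w,y')\mapsto\big(A_\gamma w,\ \beta(\gamma,\exp(w)\gamma^nx)\,y'\big)
\]
of $\g^\chi\times N$. Since $\theta\ell<1$, it is uniformly $C^s$ by the strong stable manifold theorem \cite{HPS}; see also \cite[Section 4.2]{DX}.
\end{proof}

Let $\hat G^\chi$ be the group of the maps $\hat g$, $g\in G^\chi$. Let $\hat G\subset\Homeo(G\times N)$ be generated by all the $\hat G^\chi$. Every element of $\hat G$ covers a left translation, so there is an exact sequence
\[
1\longrightarrow K\longrightarrow\hat G\overset{\pi}\longrightarrow G\longrightarrow1.
\]
The group $\Gamma$ normalizes $\hat G$, and $\Lambda$ centralizes it. The following proposition is the main step toward Theorem \ref{thm3}.

\begin{prop}\label{main}
\begin{enumerate}
\item If $\al$ is TNS, then $K$ is trivial.
\item If $\beta$ is fixed point trivial, then $K$ is central. Moreover $\hat G$ is a connected nilpotent Lie group acting continuously on $G\times N$, the subgroup $K$ is closed and connected, and the maps $G^\chi\to\hat G$ are smooth.
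\end{enumerate}
\end{prop}

\subsection{Relations between holonomies}
For regular $a$, let $\hat G^s_a$ be generated by the $\hat G^\chi$ with $\chi(a)<0$, and let $\hat G^u_a=\hat G^s_{-a}$.

\begin{lemma}\label{stable}
The map $\pi:\hat G^s_a\to G^s_a$ is an isomorphism.
\end{lemma}

\begin{proof}
Both groups depend only on the chamber of $a$, so we may assume \eqref{bunchp}. Let $\gamma$ be a lift of $\al(a)$ that fixes a lift $\tilde p$ of $p$. Put $\theta=\|D\al(a)|_{E^s_a}\|$, and choose $\ell>\|D\beta(a,p)^{-1}\|$ with $\theta\ell<1$.

Let $\kappa=\hat g_1\cdots\hat g_j\in K$, where $g_i\in G^{\chi_i}$ and $\chi_i(a)<0$. By Lemma \ref{holonomy}, $\gamma^n\kappa\gamma^{-n}$ moves every point within its fiber by at most $C_\kappa\theta^n$. If $x\in G^s_a\tilde p$, then $\gamma^nx\to\tilde p$, so $\|D\beta(\gamma^n,x)^{-1}\|\le C_x\ell^n$. Thus $\kappa$ moves points over $x$ by at most $C_xC_\kappa(\theta\ell)^n$, which tends to $0$. Since $\kappa$ commutes with $\Lambda$, it is the identity over the dense set $G^s_a\tilde p\Lambda$, and hence everywhere.
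\end{proof}

Let $K_\chi$ be the intersection of $K$ with the group generated by $\hat G^\chi$ and $\hat G^{-\chi}$. It is normalized by $\Gamma$.

\begin{lemma}\label{walls}
The group $K_\chi$ commutes with $\hat G^\eta$ whenever $\eta\notin\RR\chi$. The group $K$ is the normal closure in $\hat G$ of the groups $K_\chi$.
\end{lemma}

\begin{proof}
Take $b\in\ker\chi$ lying on no other Lyapunov hyperplane. Let $a,a'$ belong to the two adjacent chambers, with $\chi(a)<0<\chi(a')$. Let $\hat U^\pm$ be generated by the $\hat G^\eta$ with $\pm\eta(b)>0$. The subgroups $\pi(\hat U^\pm)$ are normalized by $G^\chi$ and $G^{-\chi}$. By Lemma \ref{stable}, $\pi$ is injective on $\hat U^\pm$, both $\hat G^{\chi}$ and $\hat G^{-\chi}$ normalize $\hat U^\pm$, and
\[
\hat G^s_a=\hat U^-\hat G^\chi,\quad
\hat G^u_a=\hat G^{-\chi}\hat U^+,\quad
\hat G^s_{a'}=\hat U^-\hat G^{-\chi},\quad
\hat G^u_{a'}=\hat G^{\chi}\hat U^+.
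\]
Conjugation by an element of $K_\chi$ preserves $\hat U^\pm$ and is trivial after applying $\pi$. It is therefore trivial on $\hat U^\pm$, which proves the first claim.

Let $K'$ be the normal closure of all the $K_\chi$, and let $S_a$ be the image of $\hat G^s_a\hat G^u_a$ in $\hat G/K'$. Zero is not an exponent, so $\g^\chi\oplus\g^{-\chi}$ is a subalgebra. As it is nilpotent, its group equals both $G^\chi G^{-\chi}$ and $G^{-\chi}G^\chi$. Thus $\hat G^\chi\hat G^{-\chi}=\hat G^{-\chi}\hat G^\chi$ modulo $K'$, and the displayed formulas give $S_a=S_{a'}$.

Crossing walls one at a time, we obtain $S_a=S_{-a}$. So the images of $\hat G^s_a$ and $\hat G^u_a$ permute, and $S_a$ is a subgroup. It contains all generators, hence equals $\hat G/K'$. Finally $\hat G^s_a\hat G^u_a\cap K$ is trivial, by Lemma \ref{stable} and because $G^s_a\cap G^u_a$ is trivial. Therefore $K=K'$.
\end{proof}

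\subsection{Proof of Proposition \ref{main}}
If $\al$ is TNS, every $K_\chi$ is trivial, and (1) follows from Lemma \ref{walls}.

Now let $\beta$ be fixed point trivial. An element of $K_\chi$ commutes with $\Lambda$ and with the $\hat G^\eta$, $\eta\notin\RR\chi$. By Lemma \ref{dense}, if it is the identity on one fiber, it is the identity everywhere.

For each of the given generators $a$, choose a lift $\gamma_a$ fixing a lift of $x_a$. Then $\gamma_a$ is the identity on the fiber over that point. For $\kappa\in K_\chi$, the commutator $[\gamma_a,\kappa]$ lies in $K_\chi$ and is the identity on this fiber, so it is trivial. Thus the group generated by the $\gamma_a$ centralizes $K_\chi$.

This group maps onto $\ZZ^k$, so it contains an element $\gamma$ that contracts $G^\chi$. For $g\in G^\chi$ we have $[\kappa,\hat g]\in K_\chi$, and hence
\[
[\kappa,\hat g]=\gamma^n[\kappa,\hat g]\gamma^{-n}=[\kappa,\widehat{A_\gamma^ng}]\longrightarrow\id .
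\]
So $\kappa$ commutes with $\hat G^\chi$, and likewise with $\hat G^{-\chi}$. By Lemma \ref{walls}, $K$ is central. In particular $\hat G$ is nilpotent.

Define a section $\varsigma$ of $\pi$ by
\[
\varsigma\big(\exp(t_1w_1)\cdots\exp(t_dw_d)\big)=\widehat{\exp(t_1w_1)}\cdots\widehat{\exp(t_dw_d)}.
\]
It agrees with $g\mapsto\hat g$ on each $G^\chi$. Consequently the values of $c(g,g')=\varsigma(g)\varsigma(g')\varsigma(gg')^{-1}$ generate $K$. In coordinates, $c$ is a product of one-parameter subgroups evaluated at real polynomials. So $c:\RR^{2d}\to K$ is a polynomial map, continuous for the compact-open topology.

By Lemma \ref{poly}, $c=\psi\circ\tilde c$, and $\psi:\RR^\ell\to K$ is onto. Give $K$ the Lie structure of $\RR^\ell/\ker\psi$. Then $c$ is smooth. The bijection $(\kappa,g)\mapsto\kappa\varsigma(g)$ from $K\times G$ to $\hat G$ gives the required Lie structure.\qed

\subsection{Regularity of holonomies}

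\begin{lemma}\label{fiberreg}
The maps $H_{x,\exp(w)x}$, for $w\in\g^\chi$ with $\|w\|\le1$, are uniformly $C^t$ in each of the following cases:
\begin{enumerate}
\item $\beta$ is weakly $t$-bunched and $1<t<s-1$;
\item $\beta$ is uniformly subexponential and $t<s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\gamma$ lift an element satisfying \eqref{bunch} with $r=t$. For $x_u=\exp(uw)x$, consider the vector fields on $N$
\[
Z_w(x)=\partial_u|_{u=0}H_{x,x_u},\qquad
Y_w(x)=\partial_u|_{u=0}\,\beta(\gamma,x_u)^{-1}\beta(\gamma,x).
\]
We have $\|Z_w(x)\|_{C^0}\le C\|w\|$ and $\|Y_w(x)\|_{C^t}\le C\|w\|$. Differentiating Lemma \ref{holonomy}(1) gives $Z_w(x)=Y_w(x)+\beta(\gamma,x)^*Z_{A_\gamma w}(\gamma x)$. On iterating, the remainder tends to $0$ in $C^0$, so
\[
Z_w(x)=\sum_{n\ge0}\beta(\gamma^n,x)^*\,Y_{A_\gamma^nw}(\gamma^nx).
\]
By Lemma \ref{norms} and \eqref{bunch}, the series converges uniformly in $C^t$. The map $H_{x,x_1}$ is the time-one map of the time-dependent field $Z_w(x_u)$, so it is uniformly $C^t$.

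(2) Embed $N$ in a Euclidean space and fix $t<t'<s$ with $t'>1$. Apply Lemma \ref{norms} to large multiples of $\pm a$. It shows that the $C^{t'}$ norms of the maps $H^n$ in \eqref{Hn} grow subexponentially. Their successive differences decay exponentially in $C^0$. By interpolation they converge uniformly in $C^t$.
\end{proof}

For $\hat g\in\hat G$ define $h(\hat g)\in\Homeo(N)$ by
\begin{equation}\label{defh}
\hat g(e,y)=(\pi(\hat g),h(\hat g)y).
\end{equation}

\begin{lemma}\label{joint}
Suppose that $K$ is trivial, or that Proposition \ref{main}(2) applies and $K$ is compact. If the conclusion of Lemma \ref{fiberreg} holds for a non-integer $t\in(1,s)$, then $h$ is a $C^t$ map to $\Diff^t(N)$.
\end{lemma}

\begin{proof}
The elements $\widehat{\exp w}$, with $w\in\bigcup\g^\chi$ and $\|w\|\le1$, form a compact symmetric generating set. By Baire's theorem, every compact subset of $\hat G$ lies in a finite power of this set. So $h(\hat g)^{\pm1}$ is $C^t$, locally uniformly in $\hat g$. By Lemma \ref{holonomy}, the map $(\hat g,y)\mapsto h(\hat g)y$ is also locally uniformly $C^t$ along the left orbits of each $\hat G^\chi$.

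For $\kappa\in K$ we have $h(\kappa\hat g)=h(\hat g)h(\kappa)$. We show by Montgomery's smoothing argument \cite{MZ} that the $K$ action on $N$ is jointly $C^t$. Let $\iota$ embed $N$ in a Euclidean space, and let $\phi$ be a smooth probability density concentrated near the identity of $K$. The maps $h(\kappa)$ are bounded in $C^t$, so they depend continuously on $\kappa$ in $C^1$. Hence $S(y)=\int\iota(h(\kappa)y)\phi(\kappa)\,d\kappa$ is a $C^t$ embedding. The map
\[
(\kappa',y)\mapsto S(h(\kappa')y)=\int\iota(h(\kappa)y)\,\phi(\kappa\kappa'^{-1})\,d\kappa
\]
is $C^t$, and therefore so is $(\kappa',y)\mapsto h(\kappa')y$.

Thus $(\hat g,y)\mapsto h(\hat g)y$ is locally uniformly $C^t$ along the sets $K\hat g\times N$. Now adjoin the directions $w_1,\dots,w_d$ one at a time. At each stage we have the cosets of a normal subgroup, and Journ\'e's lemma applies inside them.
\end{proof}

\section{Proof of the rigidity results}\label{proofs}

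\subsection{Proof of Theorem \ref{thm3}(1)}
Here $\hat G=G$, so \eqref{defh} defines $h:G\to\Homeo(N)$. Put $\rho(\gamma)=h(\gamma e)^{-1}\beta(\gamma,e)$. Applying $\gamma\hat g=\widehat{A_\gamma g}\,\gamma$ to $(e,y)$ gives
\[
\beta(\gamma,g)h(g)=h(\gamma g)\rho(\gamma).
\]
By the cocycle identity, $\rho$ is a homomorphism. If $\beta$ is weakly $r$-bunched, it is weakly $t$-bunched for some non-integer $t\in(r,s-1)$. Lemmas \ref{fiberreg}(1) and \ref{joint} finish the proof.\qed

\subsection{Proof of Theorem \ref{thm3}(2)}
Since $K$ is central and $\hat G$ permutes the fibers transitively, an element of $\hat G$ is determined by its restriction to any one fiber.

\subsubsection{Construction of the finite cover}
Let $\Gamma_0$ consist of those $\gamma\in\Gamma$ that agree with some element of $\hat G$ on some fiber. Since $\gamma\hat g=(\gamma\hat g\gamma^{-1})\gamma$, such a $\gamma$ agrees with some element of $\hat G$ on each fiber. It follows that $\Gamma_0$ is a normal subgroup. It centralizes $K$, since $\gamma\kappa\gamma^{-1}$ and $\kappa$ agree on a fiber. It contains the elements $\gamma_a$ from the proof of Proposition \ref{main}, so it maps onto $\ZZ^k$.

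Fix an Anosov element $a_0$, and take $\gamma\in\Gamma_0$ over it. Conjugation by $\gamma$ is an automorphism $\vartheta$ of $\Lambda$ with the same eigenvalues as $A_\gamma$. By normality, $\Gamma_0$ contains $\vartheta(\lambda)\lambda^{-1}$ for every $\lambda\in\Lambda$. We compare indices on the free abelian quotients of the upper central series, as in \cite{NT,DX}, and obtain
\[
[\Lambda:\Lambda\cap\Gamma_0]\le|\det(A_\gamma-I)|.
\]
There are only finitely many possible $A_\gamma$. So $M^*=G/(\Pi\cap\Gamma_0)$ satisfies (a). It carries the action $\al^*$ of $\Gamma_0/(\Pi\cap\Gamma_0)=\ZZ^k$.

\subsubsection{Construction of the torus bundle}
For $\gamma\in\Gamma_0$, let $\hat g_\gamma\in\hat G$ agree with $\gamma$ on the fiber over $e$. Then
\[
\gamma*\hat g=(\gamma\hat g\gamma^{-1})\,\hat g_\gamma
\]
is the element of $\hat G$ that agrees with $\gamma\circ\hat g$ on this fiber. Conjugation by $\gamma$ is smooth, since it fixes $K$ and is given on each $\hat G^\chi$ by Lemma \ref{holonomy}(1). So $*$ is an affine action of $\Gamma_0$ on $\hat G$. It commutes with $K$, covers the action on $G$, and satisfies
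\[
h(\gamma*\hat g)=\beta(\gamma,\pi(\hat g))\,h(\hat g).
\]
Let $P$ be the quotient of $\hat G$ by $\Pi\cap\Gamma_0$. It is a principal $K$-bundle over $M^*$ with an affine $\ZZ^k$ action $\hat\al$. The map $h$ descends to $P$ and satisfies \eqref{cob} with $\rho=h|_K$.

We claim that $K$ is compact. Let $\mathfrak k\subset\hat\g$ be the Lie algebras of $K\subset\hat G$. The lifts of the $\g^\chi$ generate $\hat\g$. An element of $\Gamma_0$ over $a_0$ acts hyperbolically on these lifts, and hence on $\hat\g/[\hat\g,\hat\g]$. It fixes $\mathfrak k$, so
\begin{equation}\label{derived}
\mathfrak k\subset[\hat\g,\hat\g].
\end{equation}
Dividing by the maximal compact subgroup of $K$, we may assume that $K=\RR^j$, so that $\hat G$ is simply connected. The group $\Lambda\cap\Gamma_0$ acts by right translations by a discrete subgroup $\Delta$, which $\pi$ maps isomorphically onto a lattice of $G$. By \eqref{derived}, $\Delta$ spans the abelianization of $\hat G$. It therefore lies in no proper connected subgroup, and so it is cocompact \cite[Chapter II]{Ra}. But $\hat G/\Delta$ is a bundle with fiber $\RR^j$, so $j=0$. Thus $K$ is a torus and $P$ is a compact infranilmanifold.

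\subsubsection{Smoothness}
By \eqref{cob} and compactness of $P$, the family of all maps $\beta(a,x)$ is equicontinuous. Hence distinct points of one fiber are never asymptotic.

Let $a$ be regular, and suppose that an ergodic measure of $\tilde\al(a)$ has a negative fiber exponent. A typical local Pesin stable manifold \cite{Ru} then has dimension greater than $\dim E^s_a$. It projects into a local stable manifold of $\al(a)$. By invariance of domain this projection is not injective, which gives two asymptotic points in one fiber. This is a contradiction. (A similar dimension count appears in \cite{DZ}.)

Applying this to $\pm a$, we get $\sigma(a)=0$ for all regular $a$. Since $\sigma$ is subadditive and nonnegative, it vanishes identically. By Lemmas \ref{fiberreg}(2) and \ref{joint}, $h$ is $C^{s-}$.

\subsubsection{The obstruction}
The lifts of the $\g^\chi$ give a $\Gamma_0$-equivariant linear section $v\mapsto\hat v$ of $\hat\g\to\g$. So
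\[
\omega(v,w)=[\hat v,\hat w]-\widehat{[v,w]}\in\mathfrak k
\]
is a $\Gamma_0$-invariant $2$-cocycle on $\g$. If $\phi\in\mathfrak k^*$ and $\phi\circ\omega$ is exact, then $\phi$ extends to a functional on $\hat\g$ that vanishes on $[\hat\g,\hat\g]$. By \eqref{derived}, $\phi=0$. So $\mathfrak k^*$ embeds in $H^2(\g)^{\Gamma_0}$, which is $H^2(M^*;\RR)^{\al^*}$ by Nomizu's theorem \cite{No}. An invariant form can pair $\g_\lambda$ with $\g_{\lambda'}$ only if $\lambda+\lambda'=0$. This proves (b).

If $\beta$ is a coboundary on a finite cover with continuous transfer map $h_1$, then \eqref{Hn} and uniform continuity give $H_{x,x'}=h_1(x')h_1(x)^{-1}$. Hence $K$ is trivial. The converse is \eqref{cob}. This proves (c).\qed

\subsection{Proof of Theorem \ref{thm1}}
Partial hyperbolicity implies that $a$ is regular. It also implies that, for each $\chi$, a large multiple of $a$ or $-a$ satisfies \eqref{bunch} with $r=0$. Since $\beta(\cdot,x_0)=\id$, the cocycle is $0$-bunched at $x_0$ and fixed point trivial. Apply Theorem \ref{thm3}(2) with $s=\infty$.\qed

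\subsection{The torus can be nontrivial}
Heisenberg nilmanifolds carry well known higher rank actions with circle fibers; see \cite{San}. Those bundles are nontrivial, so they do not come from cocycles. We combine several of them into a trivial bundle.

\begin{prop}\label{example}
There are an Anosov $\ZZ^2$ action on $\TT^4$ without rank-one factors and a smooth cocycle with values in $\mathrm U(m)\subset\Diff(S^{2m-1})$ that is trivial at the fixed point $0$, but is not a continuous coboundary on any finite cover.
\end{prop}

\begin{proof}
Embed $\mathcal O=\ZZ[\sqrt2,\sqrt3]$ as a lattice in $\RR^4$. Let $(a_1,a_2)$ act on $\RR^4/\mathcal O$ as multiplication by $(3+2\sqrt2)^{a_1}(2+\sqrt3)^{a_2}$. The element $(1,1)$ has irreducible characteristic polynomial. The exponents are $\pm\chi_1,\pm\chi_2$, where
\[
\chi_{1,2}=a_1\log(3+2\sqrt2)\pm a_2\log(2+\sqrt3).
\]
So there is no rank-one factor. In eigencoordinates the invariant constant $2$-forms are spanned by $dx_1\wedge dy_1$ and $dx_2\wedge dy_2$. This space is rational, and $\int\omega\wedge\omega$ is indefinite on it. Choose invariant integral forms $\omega_\pm$ with $\int\omega_\pm^2=\pm n_\pm$, where $n_\pm$ are positive integers.

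Give $\RR^4\times\RR$ the product $(v,t)(v',t')=(v+v',t+t'+\omega_\pm(v,v'))$. Its quotient by $\mathcal O\times\ZZ$ is a circle bundle over $\TT^4$, with Euler class $2\omega_\pm$ up to sign. Let $\mathcal L_\pm$ be the associated Hermitian line bundle. Letting $\ZZ^2$ act on $v$ and fix $t$, we get a unitary action on $\mathcal L_\pm$ that is trivial over $0$. The bundle
\[
(\mathcal L_+\oplus\mathcal L_+^*)^{\oplus n_-}\oplus(\mathcal L_-\oplus\mathcal L_-^*)^{\oplus n_+}
\]
has $c_1=0$ and $c_2=-4(n_-\omega_+^2+n_+\omega_-^2)=0$. Complex vector bundles over a $4$-complex are determined by their rank, $c_1$ and $c_2$, so this bundle is trivial. A smooth unitary trivialization gives the cocycle.

By uniqueness in Lemma \ref{holonomy}, its holonomies are the left translations by $(v,0)$, $v\in E^\chi$. For $v\in E^{\chi_1}$ and $v'\in E^{-\chi_1}$, their commutator acts on $\mathcal L_+$ by $e^{\pm4\pi i\omega_+(v,v')}$. Since $\omega_+$ is nondegenerate, $K$ is nontrivial. Apply Theorem \ref{thm3}(2c).
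\end{proof}

\section{Cocycles without bunching}\label{nobunch}

We now prove Theorem \ref{thm2}. After passing to a finite index subgroup and translating, $\al$ acts by matrices $A_a$ and $\beta$ is subexponential at $0$. Until Section \ref{end}, the fiber $N$ is arbitrary.

\subsection{Two estimates along a dense leaf}
Let $\chi$ be one of the two exponents with dense leaves. Fix $c\in\ZZ^k$ with $\|A_c|_{E^\chi}\|\le e^{-1}$. Put
\[
\Theta(a,x)=\log\max\{\|D\beta(a,x)\|,\|D\beta(a,x)^{-1}\|\},\qquad C_1=\max_x\Theta(c,x).
\]
Let $a$ be regular with $\chi(a)<0$, and write $f=\tilde\al(a)$ and $A=A_a$. Let $\tau>0$ be the largest value of $|\lambda(a)|$ among the exponents $\lambda$ in the class $\chi$. Then $\|A^{-n}|_{E^\chi}\|\le e^{\tau n+o(n)}$. Note that $C_1$ does not depend on $a$.

By commutativity,
\begin{equation}\label{conj}
\beta(na,A_c^lx)=\beta(lc,A^nx)\,\beta(na,x)\,\beta(lc,x)^{-1}.
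\end{equation}
The $A$-orbits of the unit ball $B^\chi$ of $E^\chi$ converge uniformly to $0$. Since $\beta$ is subexponential at $0$, continuity and subadditivity give $\Theta(na,\cdot)=o(n)$ uniformly on $B^\chi$. By \eqref{conj},
\begin{equation}\label{tame}
\Theta(na,u)\le2C_1l+o(n)\qquad\text{uniformly for }l\ge0,\ u\in A_c^{-l}B^\chi.
\end{equation}

The space $E^\chi$ has a basis with algebraic coordinates, and no nonzero $\xi\in\ZZ^d$ annihilates it. By Liouville's inequality, $\|\xi|_{E^\chi}\|\ge C^{-1}\|\xi\|^{-D_0}$ for some $D_0$. Let $\mathfrak m$ be the uniform probability measure on a translate of a solid ellipsoid in $E^\chi$ that contains a ball of radius $T$. Its Fourier coefficients satisfy $|\hat{\mathfrak m}(\xi)|\le C\|\xi\|^{D_0}/T$ for $\xi\ne0$. So for some integer $D$,
\begin{equation}\label{equi}
\Big|\int\varphi\,d\mathfrak m-\int_{\TT^d}\varphi\,dx\Big|\le C\,\|\varphi\|_{C^D}/T.
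\end{equation}

\subsection{Averaging}

\begin{lemma}\label{average}
There is an ergodic $f$-invariant measure that projects to Lebesgue measure and has top fiber exponent at least $\sigma(a)-4C_1\tau$.
\end{lemma}

\begin{proof}
Let $z=(x,y)$ be typical for an ergodic measure with top fiber exponent $\sigma(a)$. Its local Pesin stable manifold projects submersively near $z$ to the stable leaf of $x$. So it contains a continuous family of points $z_u$ lying over $x+u$, for $u\in\delta B^\chi$ and some $\delta>0$.

Put $\varphi_n=\log\|Df^n|_{TN}\|$. Exponentially small perturbations of a regular sequence of matrices have the same exponents \cite[Theorem 4.1]{Ru}. Hence, for small $\delta$, we have $\varphi_n(z_u)/n\to\sigma(a)$ for every $u$.

Let $l_n=\lceil2\tau n\rceil$, and let $\zeta_n$ be the distribution of $\tilde\al(-l_nc)z_u$ for uniform $u$. By \eqref{conj} and bounded convergence,
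\[
\liminf\frac1n\int\varphi_n\,d\zeta_n\ge\sigma(a)-4C_1\tau.
\]
Let $\nu$ be a weak limit of $\frac1n\sum_{i<n}f^i_*\zeta_n$. It is $f$-invariant. Cutting orbits into blocks of length $j$ and using subadditivity, we get $\frac1j\int\varphi_j\,d\nu\ge\sigma(a)-4C_1\tau$ for every $j$.

For $i<n$, the projection of $f^i_*\zeta_n$ is uniform on a translate of $\delta A^iA_c^{-l_n}B^\chi$. This ellipsoid contains a ball of radius $e^{\tau n-o(n)}$. By \eqref{equi}, $\nu$ projects to Lebesgue measure. Since Lebesgue measure is ergodic, so do almost all ergodic components of $\nu$. One of them has the required exponent.
\end{proof}

\subsection{Joining orbit segments}

\begin{lemma}\label{join}
Let $\nu$ be an ergodic $f$-invariant measure that projects to Lebesgue measure. If all its fiber exponents have modulus at least $\lambda>0$, then $\lambda\le8C_1\tau$.
\end{lemma}

\begin{proof}
Fix $\epsilon\in(0,1/10)$ small compared with $\lambda$. We use Pesin charts for the fiber maps; the construction in \cite[Chapter 5]{BP} applies unchanged. For almost every $z=(x,y)$ there are a radius $r(z)\in(0,1)$ and a linear isomorphism $C_z:\RR^{d_u}\oplus\RR^{d_s}\to T_yN$, both measurable in $z$, with the following properties. We use the maximum of the two Euclidean norms, and put $\Phi_z=\exp_y\circ\, C_z$.
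\begin{itemize}
\item $e^{-\epsilon}\le r(fz)/r(z)\le e^\epsilon$, $\|C_z\|\le1$, and $\|C_z^{-1}\|\le1/r(z)$.
\item On the ball of radius $r(z)$, the derivative of $\Phi_{fz}^{-1}\beta(a,x)\Phi_z$ is $\epsilon$-close to a linear map $T_z=T_z^u\oplus T_z^s$.
\item The $T_z$ are uniformly bounded, and $\|(T_z^u)^{-1}\|,\|T_z^s\|\le e^{-\lambda+\epsilon}$.
\end{itemize}
Choose $R>0$ with $(e^{-R}\|A\|)^{\min(1,s-1)}\le e^{-1}$. Then fix an integer $Q$ and $\eta>0$ with $4Q\sqrt\eta<1$. Note that $R$ does not depend on $Q$.

Let $\nu_x$ be the conditional measures of $\nu$ on the fibers. By Lusin's theorem there are compact sets $\Omega\subset M\times N$ and $B\subset M$, each of measure greater than $1-\eta$, such that $C_z$ and $r(z)$ are continuous on $\Omega$ and $\nu_x$ is weakly continuous on $B$. Below, $\delta$ is small depending on $\Omega$ and $\epsilon$, and $n$ is large depending on all other choices.

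\emph{Step 1: the base orbit.} Let $B_n$ be the set of $x\in B\cap A^{-n}B$ such that
\[
f^n_*\nu_x=\nu_{A^nx}\quad\text{and}\quad\nu_x(\Omega\cap f^{-n}\Omega)\ge1-\sqrt\eta.
\]
Its complement has measure at most $2\eta+2\sqrt\eta<1/Q$. Take a smooth function $0\le\varphi\le1$ that equals $1$ on $B_n$, is supported in its $e^{-Rn}$-neighborhood, and has $\|\varphi\|_{C^D}\le Ce^{DRn}$. Put
\[
l=\lceil(DR+1)n+2\tau Qn\rceil,
\]
and let $u$ be uniform in $A_c^{-l}B^\chi$. For $0\le i<Q$, the point $A^{in}u$ is uniform in an ellipsoid that contains a ball of radius $e^{(DR+1)n}$. By \eqref{equi}, it lies outside this neighborhood with probability less than $1/Q$. We can therefore fix $u$ and points $x_i\in B_n$ with $d(A^{in}u,x_i)\le e^{-Rn}$ for all $0\le i<Q$.

\emph{Step 2: the fiber points.} The points $A^nx_i$ and $x_{i+1}$ lie in $B$, and their distance tends to $0$ as $n\to\infty$. So $f^n_*\nu_{x_i}$ and $\nu_{x_{i+1}}$ admit a coupling in which the two points are $\delta$-close with probability at least $1-\eta$. Compose these couplings. Since $Q(\sqrt\eta+\eta)<1$, there are points $z_i\in\Omega\cap f^{-n}\Omega$ over $x_i$ with $d(f^nz_i,z_{i+1})<\delta$ for $i<Q-1$.

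\emph{Step 3: shadowing.} For $t=in+j$ with $0\le j<n$, put $p_t=f^jz_i$. Put also $p_{Qn}=f^nz_{Q-1}$. Write $r_t=r(p_t)$ and $T_t=T_{p_t}$, and consider
\[
F_t=\Phi_{p_{t+1}}^{-1}\circ\beta(a,A^tu)\circ\Phi_{p_t}
\]
on the ball of radius $r_t$. We have $r_t\ge e^{-\epsilon n}\min_\Omega r$. By the choice of $R$, replacing the base point of $p_t$ by $A^tu$ changes the fiber map by $O(e^{-n})$ in $C^1$. In the charts this change is $o(r_t)$. At each junction, the change of chart is as $C^1$-close to the identity as we wish when $\delta$ is small. Consequently
\[
\|DF_t-T_t\|\le2\epsilon,\qquad|F_t(0)|\le\epsilon r_t,\qquad e^{-2\epsilon}\le r_{t+1}/r_t\le e^{2\epsilon}.
\]
On sequences $(v_t)_{0\le t\le Qn}$ with $|v_t|\le r_t$, define $v\mapsto\tilde v$ by $\tilde v^s_0=0$, $\tilde v^u_{Qn}=0$, and
\[
\tilde v^s_{t+1}=F_t(v_t)^s,\qquad
\tilde v^u_t=(T_t^u)^{-1}\big(v^u_{t+1}-(F_t-T_t)(v_t)^u\big).
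\]
Since $|(F_t-T_t)(v_t)|\le3\epsilon r_t$, this map preserves the product of balls. By Brouwer's theorem it has a fixed point, which is an orbit $v_{t+1}=F_t(v_t)$.

If $d_u>0$, each $DF_t$ preserves the cone $|v^s|\le|v^u|$ and expands it by at least $e^{\lambda/2}$. If $d_u=0$, each $DF_t$ contracts by at least this factor. The first and last charts are based in $\Omega$, so
\[
\Theta(Qna,u)\ge Qn\lambda/2-C_\Omega.
\]
Comparing with \eqref{tame} and letting $n\to\infty$ gives
\[
\lambda/2\le2C_1\big((DR+1)/Q+2\tau\big).
\]
Now let $Q\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}\label{end}
We first show that $\sigma(a)\le C\tau$, with $C$ independent of $a$. Let $\nu$ be the measure from Lemma \ref{average}. In cases (a) and (b), all fiber exponents of $\nu$ have the same modulus. So Lemma \ref{join} gives $\sigma(a)\le12C_1\tau$.

In case (c), normalize the matrices to have determinant $\pm1$, and let $\lambda_1\ge\dots\ge\lambda_m$ be their exponents for Lebesgue measure. The top fiber exponent of $\nu$ is at most $\lambda_1-\lambda_m$. Suppose that $\lambda_j>\lambda_{j+1}$. The Oseledets spaces of $\lambda_1,\dots,\lambda_j$ span an invariant section for the induced cocycle on the Grassmannian of $j$-planes. Its graph carries an ergodic measure over Lebesgue measure, with fiber exponents $\lambda_{i'}-\lambda_i$ for $i\le j<i'$.

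The induced cocycle is subexponential at $0$, because on every Grassmannian the derivative norm of a matrix $g$ is comparable to $\|g\|\|g^{-1}\|$. Lemma \ref{join} applied to it gives $\lambda_j-\lambda_{j+1}\le C\tau$. Summing over $j$ proves the bound.

The function $\sigma$ is nonnegative, subadditive and positively homogeneous on $\ZZ^k$. So it extends to a continuous sublinear function on $\RR^k$. We have shown that $\sigma(a)\le C'|\chi(a)|$ for all regular integer $a$ with $\chi(a)<0$. By continuity, $\sigma$ vanishes on $\ker\chi$. This holds for two distinct hyperplanes, whose sum is $\RR^k$. Hence $\sigma\equiv0$, and $\beta$ is uniformly subexponential.

Finally, the two exponents with dense leaves occur on every nontrivial quotient torus. So $\al$ has no rank-one factor, and Theorem \ref{thm3} applies.\qed

\end{document}
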